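\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\se}{\subseteq}
\newcommand{\Lf}{\varprojlim f}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Finite entropy forces arcs]{Finite entropy forces arcs in inverse limits and expansive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact metric space carrying a continuum-wise expansive homeomorphism of finite
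entropy contains an arc if and only if it is not totally disconnected. In particular, every
expansive homeomorphism is conjugate to a subshift or has a stable or unstable arc, and the inverse
limit of every transitive interval map of finite entropy contains an arc. For a mixing interval map
of finite entropy, the arc components that are dense lines carry entropy arbitrarily close to that
of the map.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we prove an unstable manifold theorem in which finiteness of the topological entropy
takes the place of differentiability. It applies to every expansive homeomorphism of a compact metric
space of positive dimension, and to the shift on the inverse limit of every transitive interval map
of finite entropy. These inverse limits are global attractors of plane homeomorphisms \cite{BM}. The
theorem shows that such an attractor can be free of arcs only at the price of infinite entropy.

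In 1964 Henderson \cite{He} obtained the pseudo-arc, which contains no arc, from a single bonding map
on $[0,1]$. In 1968 Rogers asked which single bonding maps give an arc. Greenwood and \v Stimac
\cite{GS} answered this in 2020: the inverse limit is an arc exactly when the map admits no splitting
sequence. Their paper also recounts the earlier partial answers. A map with a periodic point of period
greater than two always admits a splitting sequence, so for chaotic maps the question that remains is
whether the inverse limit \emph{contains} an arc. For piecewise monotone maps much is known. For
instance, Boyland, de Carvalho and Hall \cite{BCH} describe the typical arc components for tent maps.
On the other hand, in 1991 Minc and Transue \cite{MT} found a transitive map whose inverse limit is
the pseudo-arc.

Barge asked whether every homeomorphism of the pseudo-arc has entropy $0$ or $\infty$. In 2012 Mouron
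\cite{Mo} proved this for shifts on inverse limits of interval maps, and Boro\'nski and Oprocha
\cite{BO} then treated graph maps with hereditarily indecomposable inverse limits. For general
homeomorphisms the answer is negative: Boro\'nski, \v Cin\v c and Oprocha \cite{BCO} realised every
value of the entropy on the pseudo-arc.

The same question about arcs arises for expansive homeomorphisms. In 1979 Ma\~n\'e \cite{Ma} showed
that in positive dimension they have nondegenerate stable or unstable continua, and in 1993 Kato
\cite{K} extended this to continuum-wise expansive homeomorphisms. For expansive homeomorphisms of
surfaces, Lewowicz \cite{Le} and Hiraide \cite{Hi} used plane topology to show that these continua
contain arcs. For general spaces the closest result we know is that of Kato and Mouron \cite{KM} from
2008: a hereditarily indecomposable continuum admits no expansive homeomorphism. This result and
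Mouron's produce decomposable subcontinua. That is much less than an arc, since even a hereditarily
decomposable continuum need not contain one.

We prove that if a continuum-wise expansive homeomorphism of finite entropy has a nondegenerate
unstable continuum, then it has an ergodic measure of positive entropy for which almost every point
lies on an unstable arc (Theorem \ref{thm-main}). Nothing is assumed about the space beyond
compactness and metrizability. It follows that an expansive homeomorphism which is not conjugate to a
subshift has a stable or unstable arc, and that on a closed manifold of any positive dimension it has
both (Corollary \ref{cor-expansive}). It also follows that every continuum-wise expansive
homeomorphism of a nondegenerate continuum without arcs has infinite entropy (Corollary
\ref{cor-arcless}). Thus Barge's question has a positive answer in this class, on the pseudo-arc and
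on every other such continuum. Neither hypothesis of the theorem can be omitted (Example
\ref{ex-sharp}).

For a transitive interval map of finite entropy we obtain arcs in the inverse limit (Corollary
\ref{cor-transitive}), although the map may be nowhere monotone. For a mixing map we show that
measures carried by dense unstable lines approximate the full entropy (Theorem \ref{thm-mixing}).
We also obtain a strengthening of Mouron's theorem for maps that are not transitive (Corollary
\ref{cor-mouron}).

The arcs are found among limits of iterates of a given unstable continuum, and we do not claim that
the given continuum contains one. We join two of its points by a fine chain, whose length is at most
exponential because the entropy is finite. As we iterate, we cut the chain into pieces of a definite
size, and we follow a randomly chosen piece. The exponential bound prevents a typical piece from
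splitting into too many parts, so the limit pieces are locally connected. That unbounded splitting is
the obstruction to an arc is the point of view of \cite{GS}. Zooming in along a random branch of a
tree and passing to a stationary limit is Furstenberg's method \cite{Fu}, and bounds on the number of
pieces at each scale were used to produce limit curves by Aizenman and Burchard \cite{AB}.

Section \ref{prelim} contains notation and the known results that we need. Subdivision trees are
introduced and constructed in Section \ref{sec-trees}. The main theorem is proved in Section
\ref{sec-arcs} and applied to inverse limits in Section \ref{sec-limits}.

\section{Preliminaries}\label{prelim}

Throughout, $(X,d)$ is a compact metric space and $F:X\to X$ is a homeomorphism. Measures are Borel
probability measures. Compact sets converge in the Hausdorff metric. A set is
\emph{$\ep$-connected} if any two of its points are joined by a finite sequence in the set whose
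consecutive terms are at distance at most $\ep$. If $\ep_k\to0$, then a limit of nonempty compact
$\ep_k$-connected sets is a continuum. Every continuum $K$ is joined to each of its singletons by a
path of subcontinua of $K$ \cite[Theorem 14.6]{IN}.

\begin{theorem}\cite[Theorems 8.4 and 8.23]{N}\label{thm-peano}
A continuum is locally connected if and only if, for every $\ep>0$, it is the union of finitely many
subcontinua of diameter less than $\ep$. A locally connected continuum is arcwise connected.
\end{theorem}

Let $d_n(x,y)=\max_{0\le i\le n}d(F^ix,F^iy)$. A set is \emph{$(n,\ep)$-separated} if its distinct
points are at $d_n$-distance greater than $\ep$, and $\sep(n,\ep)$ is the largest size of such a set.
The topological entropy is
$$h(F)=\lim_{\ep\to0}\limsup_{n\to\infty}\frac1n\log\sep(n,\ep).$$
The entropy of an invariant measure $\mu$ is denoted by $h_\mu(F)$. We use the standard facts about
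both notions from \cite{W}.

The homeomorphism $F$ is \emph{expansive} if there is $c>0$ such that any two distinct points $x,y$
satisfy $d(F^nx,F^ny)>c$ for some $n\in\Z$. It is \emph{continuum-wise expansive}, with constant
$c>0$, if every nondegenerate continuum $K\se X$ satisfies $\diam F^n(K)>c$ for some $n\in\Z$. A
continuum $K$ is \emph{unstable} if $\diam F^{-n}(K)\to0$, and \emph{stable} if $\diam F^n(K)\to0$,
as $n\to\infty$.

The next two lemmas are essentially due to Ma\~n\'e \cite{Ma} and Kato \cite{K}. We include the
proofs, as we need the first for sets that are not connected. In both, $F$ is continuum-wise expansive
with constant $c$.

\begin{lemma}\label{lem-uniform}
For every $\eta>0$ there is a positive integer $M=M(\eta)$ with the following property. If $B$ is
a nonempty compact $(1/M)$-connected set and $\diam F^i(B)\le c$ whenever $|i|\le M$, then
$\diam B<\eta$.
\end{lemma}

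\begin{proof}
Otherwise there is a counterexample $B_M$ for each $M$. A limit of a subsequence is a continuum of
diameter at least $\eta$ all of whose iterates have diameter at most $c$, which is impossible.
\end{proof}

In particular, a continuum is unstable if all its backward iterates have diameter at most $c$, and
stable if all its forward iterates do.

\begin{lemma}\label{lem-exists}
If $F$ has no nondegenerate unstable continuum, then there is $\delta>0$ such that every continuum of
diameter less than $\delta$ is stable.
\end{lemma}

\begin{proof}
Otherwise there are continua $K_k$ with $\diam K_k\to0$, and integers $n_k\ge0$ with
$\diam F^{n_k}(K_k)>c$. Moving along a path of subcontinua, we find a continuum $L_k\se K_k$ whose
$d_{n_k}$-diameter is exactly $c$. Choose $m_k\in[0,n_k]$ with $\diam F^{m_k}(L_k)=c$. Since
$\diam L_k\to0$, we have $m_k\to\infty$. A limit of a subsequence of the continua $F^{m_k}(L_k)$ has
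diameter $c$, and its backward iterates have diameter at most $c$. So it is nondegenerate and unstable.
\end{proof}

For a continuous surjection $f$ of a continuum $(Y,d_Y)$, let
$$\Lf=\{(x_0,x_1,\ldots): f(x_{n+1})=x_n \textrm{ for all } n\ge0\},$$
with the metric $d(x,y)=\sum_n2^{-n}d_Y(x_n,y_n)$ and the projections $\pi_n(x)=x_n$. This space is a
continuum. The \emph{shift} $\si(x_0,x_1,\ldots)=(f(x_0),x_0,x_1,\ldots)$ is a homeomorphism, and
$h(\si)=h(f)$ \cite{Bo}. If $Y=[0,1]$, then every nondegenerate locally connected subcontinuum of
$\Lf$ is an arc \cite[Chapter XII]{N}.

The map $f$ is \emph{sensitive} if there is $c>0$ such that every nonempty open set has a forward
image of diameter greater than $c$. In Section \ref{sec-limits} we use the following facts. The first
three are in \cite[Chapters 2 and 4]{Ru}, the third being Misiurewicz's horseshoe theorem. The fourth
is part of Blokh's spectral decomposition \cite{Bl}.

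\begin{theorem}\label{thm-interval}
Let $f:[0,1]\to[0,1]$ be continuous.
\begin{enumerate}[(i)]
\item If $f$ is transitive, then it is surjective and sensitive, and $h(f)>0$.
\item If $f$ is mixing, $J$ is a nondegenerate interval and $\theta>0$, then
$f^n(J)\supseteq[\theta,1-\theta]$ for all large $n$.
\item If $0<\alpha<h(f)$, then there are $n\ge1$ and $p\ge3$ with $\frac1n\log p>\alpha$, and
pairwise disjoint closed intervals $J_1<\dots<J_p$ such that each $f^n(J_i)$ contains all of them.
\item If $h(f)>0$, then there are $n\ge1$, a closed interval $J$ with $f^n(J)\se J$, a transitive map
$g:[0,1]\to[0,1]$ and a monotone surjection $\phi:J\to[0,1]$ such that $\phi\circ f^n=g\circ\phi$ on $J$.
\end{enumerate}
\end{theorem}

\section{Subdivision trees}\label{sec-trees}

In this section we define pieces and subdivision trees, show that the root of a subdivision tree is
locally connected, and construct a stationary measure on such trees. We assume throughout that $F$ is
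continuum-wise expansive with constant $c$, that $h(F)<\infty$, and that $F$ has a nondegenerate
unstable continuum. We fix a number $H>h(F)$.

Let
$$\rho(x,y)=\sup_{i\ge0}d(F^{-i}x,F^{-i}y),\qquad \|B\|=\sup_{i\ge0}\diam F^{-i}(B).$$
Then $\rho$ is a metric, $\|B\|$ is the $\rho$-diameter of $B$, and $\rho(x,y)\le\rho(Fx,Fy)$.

\begin{definition}\label{def-piece}
A \emph{piece} is a continuum $K\se X$ with $c/4\le\|K\|\le c$. An \emph{$\ep$-piece} is a nonempty
compact set $B\se X$ such that $c/4\le\|B\|\le c$ and $F^{-i}(B)$ is $\ep$-connected for every $i\ge0$.
\end{definition}

A piece is nondegenerate and unstable, and it is an $\ep$-piece for every $\ep>0$.

\begin{lemma}\label{lem-limit}
If $B_k$ is an $\ep_k$-piece, $\ep_k\to0$ and $B_k\to K$, then $K$ is a piece. There is $\delta_0>0$
such that every piece has diameter at least $\delta_0$.
\end{lemma}

\begin{proof}
Let $M=M(c/8)$ and let $B$ be an $\ep$-piece with $\ep\le1/M$. By Lemma \ref{lem-uniform},
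$\diam F^{-i}(B)<c/8$ for all $i\ge M$. Hence
$$\max_{0\le i<M}\diam F^{-i}(B)\ge c/4.$$
This inequality passes to limits, as do the inequalities $\diam F^{-i}(B)\le c$. This proves the first
statement. The second follows from the same inequality and the uniform continuity of
$F^{-1},\ldots,F^{-M}$.
\end{proof}

\begin{definition}\label{def-admissible}
Let $s\ge3$ and $j\ge0$ be integers and let $\eta>0$. The triple $(s,j,\eta)$ is \emph{admissible} if
every piece contains a $(j,\eta)$-separated set of $s$ points.
\end{definition}

\begin{lemma}\label{lem-admissible}
There is an admissible triple. If $(s,j,\eta)$ is admissible and $\ep$ is small enough, then every
$\ep$-piece contains a $(j,\eta)$-separated set of $s$ points.
\end{lemma}

\begin{proof}
A piece contains points $a,b$ with $d(a,b)\ge\delta_0$. Being connected, it also contains a point at
distance $d(a,b)/2$ from $a$. So $(3,0,\delta_0/3)$ is admissible.

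If the second statement fails, then by Lemma \ref{lem-limit} some sequence of counterexamples converges
to a piece. That piece contains $s$ points at mutual $d_j$-distance greater than $\eta$, and so does
every compact set sufficiently close to it. This is a contradiction.
\end{proof}

The next lemma is the only place where we use the finiteness of the entropy.

\begin{lemma}\label{lem-chain}
Let $0<\ep\le c/4$. For every sufficiently large integer $D$ there is a sequence $x_0,\ldots,x_N$ in
$X$ such that
\begin{enumerate}[(i)]
\item $N\le e^{HD}$;
\item $\rho(F^Dx_t,F^Dx_{t+1})\le\ep$ for $0\le t<N$; and
\item $c/4\le\|\{x_0,\ldots,x_N\}\|\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a nondegenerate unstable continuum. After replacing $A$ by an iterate, we may choose
$a,b\in A$ with $d(a,b)>c$. Choose $i_0\ge0$ such that $\diam F^{-i}(A)\le\ep$ for all $i\ge i_0$.

Let $E$ be a maximal $(D+i_0,\ep/2)$-separated subset of $F^{-i_0}(A)$. The closed $d_{D+i_0}$-balls of
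radius $\ep/2$ centred at the points of $E$ form a finite closed cover of this continuum. Hence
$F^{-i_0}a$ is joined to $F^{-i_0}b$ by a sequence whose intermediate terms are distinct points of
$E$, and whose consecutive terms are at $d_{D+i_0}$-distance at most $\ep$. The number of its steps is
at most $\sep(D+i_0,\ep/2)+1$, which is at most $e^{HD}$ for large $D$. The image of this sequence
under $F^{i_0}$ joins $a$ to $b$ in $A$ and satisfies (i) and (ii).

Take the shortest initial segment of this image whose $\rho$-diameter is at least $c/4$. By (ii) each
step has $\rho$-length at most $\ep$, so the segment has $\rho$-diameter less than $c/4+\ep\le c$.
\end{proof}

For the rest of the section we fix an admissible triple $(s,j,\eta)$ and let
$$m=j+M(\eta/3).$$

\begin{definition}\label{def-tree}
Let $W$ be the set of finite words in the positive integers, and let $o$ be the empty word. A
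\emph{tree} is a family $\tau=(\tau_w)_{w\in W}$ of compact, possibly empty, subsets of $X$ such that
$\tau_{w(i+1)}\ne\emptyset$ implies $\tau_{wi}\ne\emptyset$ for all $w\in W$ and $i\ge1$. Its
\emph{root} is $\tau_o$. Its \emph{degree} $\deg\tau\in\{0,1,\ldots,\infty\}$ is the number of $i\ge1$
with $\tau_i\ne\emptyset$. For $i\ge1$, the tree $S_i\tau$ is given by
$$(S_i\tau)_w=F^m(\tau_{iw}).$$
\end{definition}

We add $\emptyset$ to the space of nonempty compact subsets of $X$ as an isolated point, and give the
set $\T$ of all trees the product topology. Then $\T$ is compact and metrizable, each $S_i$ is
continuous, and the sets $\{\deg\ge q\}$ are closed and open for every integer $q$.

\begin{definition}\label{def-regular}
A tree $\tau$ is \emph{regular} if
\begin{enumerate}
\item[(T1)] $s\le\deg\tau<\infty$ and $\tau_o=\tau_1\cup\dots\cup\tau_{\deg\tau}$;
\item[(T2)] $d_j(x,y)\ge\eta/3$ whenever $x\in\tau_i$, $y\in\tau_{i'}$ and $1\le i<i'\le s$; and
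\item[(T3)] $\tau_o$ is a piece.
\end{enumerate}
It is \emph{$\ep$-regular} if (T1) and (T2) hold and $\tau_o$ is an $\ep$-piece. Let $\G_0$ be the set
of regular trees, and let
$$\G_{k+1}=\{\tau\in\G_k: S_i\tau\in\G_k\textrm{ for all }i\le\deg\tau\}.$$
The members of $\G=\bigcap_k\G_k$ are \emph{subdivision trees}.
\end{definition}

By Lemma \ref{lem-limit}, the regular trees of a given degree form a closed set. So $\G$ is a Borel
set. If $\tau\in\G$ and $i\le\deg\tau$, then $S_i\tau\in\G$.

\begin{lemma}\label{lem-root}
The root of a subdivision tree is a nondegenerate, locally connected, unstable continuum.
\end{lemma}

\begin{proof}
Let $\tau\in\G$. Its root is a piece, so only local connectedness needs proof. Applying (T1) $k$
times, we write $\tau_o$ as the union of finitely many sets $\tau_w$, where $w$ has length $k$ and
$F^{km}(\tau_w)$ is a piece. Each of these sets is a continuum with $\diam F^i(\tau_w)\le c$ for all
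$i\le km$. By Lemma \ref{lem-uniform},
\begin{equation}\label{eq-small}
\diam\tau_w<\ep\quad\textrm{whenever}\quad km\ge M(\ep).
\end{equation}
Now apply Theorem \ref{thm-peano}.
\end{proof}

It remains to show that subdivision trees exist. For a tree $\tau$ of degree $q$, where
$s\le q<\infty$, define
$$p_i(\tau)=\begin{cases}\dfrac1{sq}+\dfrac1s\Bigl(1-\dfrac1s\Bigr)&\textrm{if }1\le i\le s,\\[3mm]
\dfrac1{sq}&\textrm{if }s<i\le q.\end{cases}$$
This probability vector is a mixture of the uniform distribution on $\{1,\ldots,q\}$, with weight
$1/s$, and the uniform distribution on $\{1,\ldots,s\}$. The first part will control the degree, and
the second will produce entropy. By the concavity of Shannon entropy,
\begin{equation}\label{eq-shannon}
-\sum_ip_i(\tau)\log p_i(\tau)\ge\frac1s\log\deg\tau.
\end{equation}
For a bounded Borel function $\varphi$ on $\T$, let
$$P\varphi(\tau)=\sum_{i\le\deg\tau}p_i(\tau)\,\varphi(S_i\tau)$$
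if $s\le\deg\tau<\infty$, and let $P\varphi(\tau)=0$ otherwise.

\begin{lemma}\label{lem-finite}
For every sufficiently small $\ep>0$ there is a finitely supported measure $\nu_\ep$ on $\T$ such that
\begin{enumerate}[(i)]
\item every tree in its support is $\ep$-regular;
\item $\int\log\deg\,d\nu_\ep\le smH$; and
\item $\bigl|\int P\varphi\,d\nu_\ep-\int\varphi\,d\nu_\ep\bigr|\le2\ep\sup|\varphi|$ for every bounded
Borel function $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ep\le\min\{c/4,1/M(\eta/3)\}$ be small enough for Lemma \ref{lem-admissible}. Choose an integer
$R\ge1/\ep$ so large that Lemma \ref{lem-chain} applies with $D=Rm$, and let $x_0,\ldots,x_N$ be the
resulting sequence. A \emph{block} is a segment $x_t,x_{t+1},\ldots,x_{t'}$ of this sequence. We also
regard a block as a subset of $X$. If $B$ is a block and $n\le D$, then the steps of $F^n(B)$ have
$\rho$-length at most $\ep$. So $F^n(B)$ is an $\ep$-piece as soon as $c/4\le\|F^n(B)\|\le c$.

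We define blocks $B_w$ for finitely many words $w$ of length at most $R$, in such a way that
$F^{km}(B_w)$ is an $\ep$-piece when $w$ has length $k$. Let $B_o$ be the whole sequence. Suppose that
$B_w$ is defined, where $w$ has length $k<R$, and let $n=km$. Call $\|F^{n+m}(B)\|$ the \emph{size} of
a block $B$. The size of $B_w$ is at least $\|F^n(B_w)\|\ge c/4$. Cut off the shortest initial segment
of $B_w$ of size at least $c/4$. Repeat this with what remains, starting each new segment at the last
term of the previous one, for as long as possible. Each of these segments has size less than
$c/4+\ep\le c/2$. The final remainder has size less than $c/4$, and we append it to the last segment.
We have now divided the steps of $B_w$ among blocks $B_{w1},\ldots,B_{wq}$ whose sizes lie in
$[c/4,c]$. So each $F^{n+m}(B_{wi})$ is an $\ep$-piece.

Since $m=j+M(\eta/3)$, Lemma \ref{lem-uniform} applies to $F^{n+r}(B_{wi})$ for $0\le r\le j$. Hence
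each $F^n(B_{wi})$ has $d_j$-diameter less than $\eta/3$. By Lemma \ref{lem-admissible}, $F^n(B_w)$
contains a $(j,\eta)$-separated set of $s$ points, and no $F^n(B_{wi})$ contains two of them. Therefore
$q\ge s$, and we can renumber the new blocks so that $F^n(B_{w1}),\ldots,F^n(B_{ws})$ contain these
$s$ points, one each. These $s$ sets are then at mutual $d_j$-distance at least $\eta/3$. This completes
the construction.

Let $B_w=\emptyset$ for all other words. For a word $w$ of length $k$ with $B_w\neq\emptyset$, let
$\tau^w$ be the tree $\bigl(F^{km}(B_{wu})\bigr)_{u\in W}$. If $k<R$, then $\tau^w$ is $\ep$-regular
and $S_i\tau^w=\tau^{wi}$ for $i\le\deg\tau^w$. Choose random words $w_0=o,w_1,\ldots,w_R$ by letting
$w_{k+1}=w_ki$ with probability $p_i(\tau^{w_k})$. Let $\nu_\ep$ be the average of the distributions of
$\tau^{w_0},\ldots,\tau^{w_{R-1}}$. Then (i) holds. Statement (iii) holds because
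$$\int P\varphi\,d\nu_\ep-\int\varphi\,d\nu_\ep
=\frac1R\,\mathbb E\bigl[\varphi(\tau^{w_R})-\varphi(\tau^{w_0})\bigr].$$

The nonempty blocks $B_w$ with $w$ of length $R$ divide the $N$ steps among themselves, and each has at
least one step. So $w_R$ takes at most $N$ values, and its Shannon entropy is at most
$\log N\le HRm$. By the chain rule and \eqref{eq-shannon}, this entropy is at least
$$\frac1s\sum_{k=0}^{R-1}\mathbb E\bigl[\log\deg\tau^{w_k}\bigr]=\frac Rs\int\log\deg\,d\nu_\ep.$$
This proves (ii).
\end{proof}

\begin{proposition}\label{prop-stationary}
There is a measure $\nu$ on $\T$ such that $\nu(\G)=1$ and $\int P\varphi\,d\nu=\int\varphi\,d\nu$ for
every bounded Borel function $\varphi$.
\end{proposition}

\begin{proof}
Choose $\ep_l\to0$ such that the measures $\nu_{\ep_l}$ converge weakly to a measure $\nu$. For
$q\ge2$ the set $\{\deg\ge q\}$ is closed and open, so Lemma \ref{lem-finite} (ii) gives
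$$\nu\{\deg\ge q\}=\lim_{l\to\infty}\nu_{\ep_l}\{\deg\ge q\}\le\frac{smH}{\log q}.$$
Thus $\nu$-almost every tree has finite degree.

Let $\tau$ be a tree of finite degree in the support of $\nu$. It is a limit of $\ep_l$-regular trees,
and these eventually have the same degree as $\tau$. Conditions (T1) and (T2) pass to the limit, and
(T3) follows from Lemma \ref{lem-limit}. Hence $\nu(\G_0)=1$.

If $\varphi$ is continuous, then $P\varphi$ is bounded and is continuous at every tree of finite
degree. So $\int P\varphi\,d\nu_{\ep_l}\to\int P\varphi\,d\nu$, and Lemma \ref{lem-finite} (iii) gives
$\int P\varphi\,d\nu=\int\varphi\,d\nu$. Each side is the integral of $\varphi$ against a measure on
$\T$, so the equality extends to bounded Borel functions.

Suppose that $\nu(\G_k)=1$, and apply the equality to the indicator function of $\G_k$. All the weights
$p_i(\tau)$ are positive, so for almost every $\tau$ we have $S_i\tau\in\G_k$ for all $i\le\deg\tau$.
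Hence $\nu(\G_{k+1})=1$, and by induction $\nu(\G)=1$.
\end{proof}

\section{Arcs}\label{sec-arcs}

We now pass from trees to points of $X$.

\begin{lemma}\label{lem-measure}
Let $F$ satisfy the assumptions of Section \ref{sec-trees}, and let $(s,j,\eta)$ be admissible. Then
there is an ergodic $F$-invariant measure $\mu$ such that
$$h_\mu(F)\ge\frac{\log(s/2)}{j+M(\eta/3)}>0$$
and $\mu$-almost every point lies on an unstable arc. If every nondegenerate locally connected
subcontinuum of $X$ is an arc, then $\mu$ can be chosen so that almost every point is a non-endpoint of
an unstable arc.
\end{lemma}

\begin{proof}
Let $m$ and $\nu$ be as in Section \ref{sec-trees}. Given $\tau\in\G$, choose a random sequence
$i_1,i_2,\ldots$, where, given the earlier terms, $i_{k+1}=i$ with probability
$p_i(S_{i_k}\cdots S_{i_1}\tau)$. The continua $\tau_{i_1\ldots i_k}$ decrease, and by
\eqref{eq-small} they meet in a single point. Let $\mu_\tau$ be the distribution of this point. It is
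carried by $\tau_o$. It is a Borel function of $\tau$, being the weak limit of the measures obtained by
stopping after $k$ steps and taking a Borel selection from $\tau_{i_1\ldots i_k}$. Conditioning on
$i_1$ gives
\begin{equation}\label{eq-step}
F^m_*\mu_\tau=\sum_{i\le\deg\tau}p_i(\tau)\,\mu_{S_i\tau}.
\end{equation}
By Proposition \ref{prop-stationary}, the measure $\mu_0=\int\mu_\tau\,d\nu(\tau)$ is $F^m$-invariant.

Let $\Q$ be a finite Borel partition of $X$ into sets of $d_j$-diameter less than $\eta/3$. Let
$\Q_k=\bigvee_{t=0}^{k-1}F^{-tm}\Q$, with $\Q_0=\{X\}$. We claim that
\begin{equation}\label{eq-mass}
\mu_\tau(C)\le(2/s)^k\quad\textrm{for all }\tau\in\G\textrm{ and }C\in\Q_k.
\end{equation}
This is clear for $k=0$. Let $k\ge1$ and $C\in\Q_k$. By \eqref{eq-step},
$$\mu_\tau(C)=\sum_{i\le\deg\tau}p_i(\tau)\,\mu_{S_i\tau}\bigl(F^m(C)\bigr).$$
The measure $\mu_{S_i\tau}$ is carried by $F^m(\tau_i)$, so the $i$th term vanishes unless $C$ meets
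$\tau_i$. By (T2), $C$ meets at most one of $\tau_1,\ldots,\tau_s$. The weights of the nonvanishing
terms therefore add up to at most $\frac1s+\frac1s(1-\frac1s)<\frac2s$. Since $F^m(C)$ is contained in
a member of $\Q_{k-1}$, the claim follows by induction.

By \eqref{eq-mass}, no $\mu_\tau$ has an atom, and every member of $\Q_k$ has $\mu_0$-measure at most
$(2/s)^k$. Hence $h_{\mu_0}(F^m)\ge\log(s/2)$. The measure
$\mu_1=\frac1m\sum_{i=0}^{m-1}F^i_*\mu_0$ is $F$-invariant, and
$$h_{\mu_1}(F)=\frac1m\,h_{\mu_0}(F^m)\ge\frac{\log(s/2)}m.$$

Let $E$ be the set of points that lie on an unstable arc. Under the additional hypothesis, let $E$
instead be the set of non-endpoints of unstable arcs. In both cases $E$ is $F$-invariant. It is also
analytic, and hence universally measurable, because the embeddings $[0,1]\to X$ with unstable image form
a Borel subset of $C([0,1],X)$. We have $\mu_\tau(E)=1$ for every $\tau\in\G$. In the first case this
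holds because $\tau_o\se E$, by Lemma \ref{lem-root} and Theorem \ref{thm-peano}. In the second case
$\tau_o$ is an unstable arc, and its two endpoints are $\mu_\tau$-null. Thus $\mu_1(E)=1$.

Almost every ergodic component of $\mu_1$ gives full measure to $E$, and $h_{\mu_1}(F)$ is the average
of the entropies of the components. So one of the components can be taken as $\mu$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $F$ be a continuum-wise expansive homeomorphism of a compact metric space $X$, and suppose that
$h(F)<\infty$.
\begin{enumerate}[(i)]
\item If $F$ has a nondegenerate unstable continuum, then there is an ergodic measure of positive
entropy for which almost every point lies on an unstable arc. The same holds with stable in place of
unstable.
\item The space $X$ contains an arc if and only if it is not totally disconnected. In that case $F$ has
a stable or an unstable arc.
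\item If $X$ is a nondegenerate locally connected continuum, then $F$ has both stable and unstable arcs.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (i) follows from Lemmas \ref{lem-admissible} and \ref{lem-measure}, applied to $F$ and to
$F^{-1}$.

If $X$ is not totally disconnected, then it contains nondegenerate continua of arbitrarily small
diameter. By Lemma \ref{lem-exists}, $F$ has a nondegenerate stable or unstable continuum, and (ii)
follows from (i).

For (iii), suppose that $F$ has no nondegenerate unstable continuum. By Lemma \ref{lem-exists} and
Theorem \ref{thm-peano}, $X$ is the union of finitely many stable continua. As $X$ is connected, this
gives $\diam X=\diam F^n(X)\to0$, a contradiction. The same argument applies to $F^{-1}$, and (iii)
follows from (i).
\end{proof}

\begin{corollary}\label{cor-expansive}
An expansive homeomorphism of a compact metric space is either conjugate to a subshift or has a stable
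or unstable arc. Every closed invariant set that is not totally disconnected contains such an arc. On a
nondegenerate locally connected continuum, and in particular on a closed connected manifold of positive
dimension, an expansive homeomorphism has arcs of both kinds.
\end{corollary}

\begin{proof}
An expansive homeomorphism is continuum-wise expansive and has finite entropy \cite[Chapter 7]{W}. Its
restrictions to closed invariant sets are expansive. If the space is totally disconnected, then the
itineraries with respect to a fine partition into closed and open sets give a conjugacy with a subshift.
The rest is Theorem \ref{thm-main}.
\end{proof}

\begin{corollary}\label{cor-arcless}
Let $X$ be a nondegenerate continuum that contains no arc. Then every continuum-wise expansive
homeomorphism of $X$ has infinite entropy. In particular, $X$ admits no expansive homeomorphism.
\end{corollary}

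\section{Inverse limits}\label{sec-limits}

\begin{lemma}\label{lem-shift}
Let $f$ be a continuous surjection of a nondegenerate continuum $Y$. Suppose there is $c>0$ such that
every nondegenerate subcontinuum $J$ of $Y$ satisfies $\diam f^n(J)>c$ for some $n\ge0$. Then the shift
on $\Lf$ is continuum-wise expansive and has a nondegenerate unstable continuum.
\end{lemma}

\begin{proof}
Applying the hypothesis to small subcontinua of $J$, we see that $\diam f^n(J)>c$ for infinitely many
$n$. Let $K$ be a nondegenerate subcontinuum of $\Lf$. Some $\pi_k(K)$ is nondegenerate, and
$\pi_0(\si^n(K))=f^{n+k}(\pi_k(K))$ for $n\ge0$. So $\diam\si^n(K)>c$ for infinitely many $n\ge0$. Thus
$\si$ is continuum-wise expansive and has no nondegenerate stable continuum. Since $\Lf$ is a
nondegenerate continuum, Lemma \ref{lem-exists} shows that there is a nondegenerate unstable one.
\end{proof}

\begin{corollary}\label{cor-transitive}
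If $f$ is as in Lemma \ref{lem-shift} and $h(f)<\infty$, then there is an ergodic measure of positive
entropy on $\Lf$ for which almost every point lies on an unstable arc. This applies to every sensitive
surjection of a finite connected graph that has finite entropy, and so to every transitive interval map
of finite entropy.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-main} (i) to the shift. A nondegenerate subcontinuum of a graph has nonempty
interior, so a sensitive surjection of a graph satisfies the hypothesis of Lemma \ref{lem-shift}. The
last claim follows from Theorem \ref{thm-interval} (i).
\end{proof}

\begin{example}\label{ex-sharp}
The map of Minc and Transue \cite{MT} is transitive, so by Lemma \ref{lem-shift} its shift is a
continuum-wise expansive homeomorphism of the pseudo-arc. Hence finite entropy cannot be omitted from
Theorem \ref{thm-main}. The homeomorphisms of the pseudo-arc with finite positive entropy constructed in
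\cite{BCO} show that continuum-wise expansiveness cannot be omitted either, or replaced by positive
entropy. By Corollary \ref{cor-arcless}, none of them is continuum-wise expansive.
\end{example}

\begin{corollary}\label{cor-mouron}
Let $f:[0,1]\to[0,1]$ be a continuous surjection with $0<h(f)<\infty$. Then some subcontinuum of $\Lf$
admits a monotone map onto an arc.
\end{corollary}

\begin{proof}
Take $n$, $J$, $g$ and $\phi$ from Theorem \ref{thm-interval} (iv). Then $h(g)\le nh(f)<\infty$, so
$\varprojlim g$ contains an arc by Corollary \ref{cor-transitive}. The inverse limit $Z$ of $f^n|_J$
embeds in $\Lf$, and $\phi$ induces a map $Z\to\varprojlim g$. Each fibre of this map is an inverse limit
of nonempty continua, so the map is monotone and onto. The preimage of the arc is the required
subcontinuum.
\end{proof}

A continuum with a monotone map onto an arc is decomposable, so Corollary \ref{cor-mouron} contains
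Mouron's theorem \cite{Mo}.

A \emph{dense unstable line} is the image of a continuous injection $\gamma:\R\to\Lf$ such that the
image of each compact interval is unstable, and both $\gamma([0,\infty))$ and $\gamma((-\infty,0])$ are
dense in $\Lf$.

\begin{theorem}\label{thm-mixing}
Let $f:[0,1]\to[0,1]$ be a continuous mixing map with $h(f)<\infty$, and let $\alpha<h(f)$. Then there
is an ergodic $\si$-invariant measure $\mu$ with $h_\mu(\si)>\alpha$ such that the arc component of
$\mu$-almost every point of $\Lf$ is a dense unstable line. In particular, $\Lf$ has uncountably many
arc components that are dense unstable lines.
\end{theorem}

\begin{proof}
We may assume that $\alpha>0$. By Lemma \ref{lem-shift}, $\si$ satisfies the assumptions of Section
\ref{sec-trees}.

Let $\delta,\theta>0$. There are $k\ge0$ and $\delta'>0$ such that $\pi_k(K)$ has length at least
$\delta'$ for every continuum $K\se\Lf$ with $\diam K\ge\delta$. Then $\pi_k(K)$ contains one of finitely
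many fixed nondegenerate intervals. By Theorem \ref{thm-interval} (ii), there is $N=N(\delta,\theta)$ such
that
\begin{equation}\label{eq-cover}
\pi_0(\si^n(K))\supseteq[\theta,1-\theta]\quad\textrm{whenever }\diam K\ge\delta\textrm{ and }n\ge N.
\end{equation}
Since $\pi_r\circ\si^n=\pi_0\circ\si^{n-r}$ for every $r$, it follows that $\si^n(K)\to\Lf$ as
$n\to\infty$, uniformly over continua $K$ of diameter at least $\delta$.

Take $n$, $p$ and $J_1<\dots<J_p$ from Theorem \ref{thm-interval} (iii). Let $\eta>0$ be less than the
distance between any two of these intervals, choose $\theta>0$ with $J_2\se[\theta,1-\theta]$, and let
$N=N(\delta_0,\theta)$. For each $l\ge1$, the interval $J_2$ contains $p^l$ points whose images under
$f^n,f^{2n},\ldots,f^{ln}$ follow the $p^l$ possible itineraries through $J_1,\ldots,J_p$. By Lemma
\ref{lem-limit} and \eqref{eq-cover}, the image of every piece under $\pi_0\circ\si^N$ contains these
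points. So $(p^l,N+ln,\eta)$ is admissible. For large $l$, Lemma \ref{lem-measure} gives an ergodic
measure $\mu$ with
$$h_\mu(\si)\ge\frac{\log(p^l/2)}{N+ln+M(\eta/3)}>\alpha,$$
for which almost every point is a non-endpoint of an unstable arc.

For $\delta>0$, let $E_\delta$ be the analytic set of points that divide some unstable arc into two
subarcs, each of diameter at least $\delta$. Fix $\delta$ with $\mu(E_\delta)>0$. By ergodicity, almost
every point $x$ satisfies $\si^{-t}(x)\in E_\delta$ for infinitely many $t\ge0$. Fix such a point.
Applying $\si^t$, we obtain unstable arcs $A_1,A_2,\ldots$, each divided by $x$ into two subarcs, and
both of these subarcs converge to $\Lf$.

The union $A_1\cup\dots\cup A_k$ is a locally connected unstable continuum, so it is an unstable arc. The
point $x$ divides it into two subarcs $A_k^-$ and $A_k^+$, each containing one half of $A_k$. We label
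them so that both sequences increase. Then each of the sets $\Lambda^\pm=\bigcup_kA_k^\pm$ is dense, and
$\Lambda^-\cap\Lambda^+=\{x\}$.

No arc with endpoint $x$ is dense. Otherwise it would equal $\Lf$, while $x$ is a non-endpoint of $A_1$.
So neither sequence $A_k^\pm$ is eventually constant, and $\Lambda=\Lambda^-\cup\Lambda^+$ is a dense
unstable line. Suppose that an arc $A$ joins $x$ to a point outside $\Lambda$. For each $k$ the union
$A\cup A_k^-\cup A_k^+$ is an arc, so $A$ contains $A_k^-$ or $A_k^+$. Then $A$ contains $\Lambda^-$ or
$\Lambda^+$ and is dense, a contradiction. Thus $\Lambda$ is the arc component of $x$.

Finally, $\mu$ has no atoms, as it is ergodic and has positive entropy. So every unstable arc $A$
satisfies $\mu(A)=\mu(\si^{-t}(A))\to0$, and every dense unstable line is $\mu$-null. Hence there are
uncountably many such arc components.
\end{proof}

\end{document}
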